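\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\def\o{\omega}
\def\e{\varepsilon}
\def\hY{\hat Y}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\S{\mathbb S}
\def\L{\mathbb L}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{\bf Blaschke's problem in arbitrary dimension and codimension, isotropic curves, and M\"obius geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blaschke's problem asks for all pairs of submanifolds which envelope a common sphere congruence and correspond conformally. We solve it locally in every dimension $n\ge3$ and every codimension. There are three types of solutions. They are built respectively from cones, including the cones over holomorphic isotropic submanifolds of complex quadrics, from pairs of curves, and from S-Willmore surfaces which are isometric to their duals in a space form. The third type is not Ribaucour, and it occurs already for hypersurfaces. Its Wintgen ideal profiles in $\S^4$ correspond to holomorphic 1-isotropic curves in hyperplane sections of the quadric $Q^4$. This yields explicit solutions in terms of minimal surfaces in $\R^3$.
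\end{abstract}

{\bf MSC(2020):\hspace{2mm} 53A31, 53B25, 53C42}

\section{Introduction}

One of the oldest questions in M\"obius geometry is Blaschke's problem \cite{Bl,HJ}: when is the correspondence between the two envelopes of a sphere congruence conformal? For surfaces in $\S^3$ the nontrivial solutions are the Darboux pairs of isothermic surfaces and the dual pairs of Willmore surfaces. Thus one question singles out the two main classes of surfaces in this geometry. The question makes sense in any dimension and codimension.

\begin{definition}
Two immersions $f,\hat f:M^n\to\S^N$ with $f(x)\ne\hat f(x)$ for all $x$ form a \emph{Blaschke pair} if they induce conformal metrics and, for every $x$, some round $n$-sphere is tangent to $f$ at $f(x)$ and to $\hat f$ at $\hat f(x)$.
\end{definition}

No assumption is made on the rank of the sphere congruence. In a Euclidean chart, the reflection in the perpendicular bisector of $f(x)$ and $\hat f(x)$ preserves the common sphere. So it carries $d\hat f$ to a positive multiple of $df\circ O$, where $O$ is an orthogonal tensor on $M$. The pair is called \emph{Ribaucour} if $O$ is symmetric.

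Ma \cite{Ma} solved the problem for $n=2$ in any codimension. There the Willmore surfaces are replaced by Ejiri's S-Willmore surfaces \cite{Ej}, which come in dual pairs sharing their mean curvature spheres. Dajczer and Tojeiro \cite{DT1} treated hypersurfaces, by way of Cartan's theory of conformal deformations. In higher codimension the known solutions are the Darboux transforms of Tojeiro's isothermic submanifolds \cite{To}, which are Ribaucour. We know of no classification for $n\ge3$ and $N\ge n+2$.

Section~7 builds on the paper of Li, Ma, Wang and Xie \cite{LMWX}. They study a Wintgen ideal submanifold of codimension two through its sphere congruence. They show that the congruence is a holomorphic 1-isotropic curve in a complex quadric, and they recover the submanifold from it as an envelope. Similar holomorphic data appear in the classification of Blaschke pairs. The congruence is a bundle $V$ of Lorentz subspaces, and the conformal correspondence is an isometry $\Phi$ of $V$. If $\Phi$ is parallel, its non-real eigenbundles integrate to holomorphic isotropic submanifolds of quadrics. If it is not, the Gauss equation reduces the problem to curves and surfaces.

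\begin{theorem}\label{main}
Let $f,\hat f:M^n\to\S^N$ be a Blaschke pair with $n\ge3$. Near each point of an open dense subset of $M$ it is of one of the following types.

{\rm(I)} A conical pair (Definition~\ref{conical}). It is built from two arbitrary cones and from cones over holomorphic isotropic submanifolds of complex quadrics.

{\rm(II)} An extension (Definition~\ref{ext}) of a pair of curves by an arbitrary submanifold of a space form.

{\rm(III)} An extension of an umbilic-free, non-Ribaucour Blaschke pair of surfaces by one or two arbitrary submanifolds of space forms. The two surfaces, called the profile, are dual S-Willmore surfaces which are isometric in a space form.

Conversely, each of these constructions gives a Blaschke pair. A pair of type {\rm(III)} is not Ribaucour, conical, or M\"obius congruent on any open set.
\end{theorem}

It is not obvious that type (III) exists. The second theorem shows that it is abundant.

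\begin{theorem}\label{second}
The profiles of type {\rm(III)} are described by the system of Proposition~\ref{system}. Moreover:

{\rm(1)} Those in $\S^3$ depend on two functions of one variable, and they include Pinkall's Willmore Hopf tori other than the Clifford torus, away from the zeros of their mean curvature. Hence type {\rm(III)} occurs in every dimension $n\ge3$ and every codimension.

{\rm(2)} A non-Ribaucour pair of umbilic-free Wintgen ideal surfaces in $\S^4$ is such a profile if and only if its mean curvature spheres form a curve in a hyperplane section of $Q^4$.
\end{theorem}

Section~2 derives the structure equations, and Section~3 their consequences for $n\ge3$. Conical pairs are treated in Section~4 and extensions in Section~5, where Theorem~\ref{main} is proved. Sections~6 and~7 prove Theorem~\ref{second}.

As far as we know, the nontrivial hypersurface solutions listed in \cite{DT1} are all of type (II). That list then has to be enlarged by type (III). Nothing below depends on \cite{DT1}, and the hypersurfaces of Example~\ref{hopf} can be checked independently of the rest of the paper. The use of the tensor $O$ follows the work of Dajczer and Tojeiro on Samuel's problem \cite{DT2}, the analogous question for pairs with parallel tangent spaces, where real K\"ahler cones also appear. The splitting arguments in Sections~4 and~5 are adapted from Moore \cite{Mo} and N\"olker \cite{No}.

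\section{Basic invariants and equations for a Blaschke pair}

Points of $\S^N$ are future null rays in $\L=\R^{N+2}_1$, and $n$-spheres are Lorentz subspaces of dimension $n+2$. All inner products are extended complex bilinearly. A Blaschke pair of any dimension has unique future pointing lifts $Y,\hY$ with
\[
\<dY,dY\>=\<d\hY,d\hY\>=:g,\qquad \<Y,\hY\>=-1 .
\]
Its sphere congruence is $V=\Span\{Y,dY,\hY\}=\Span\{Y,d\hY,\hY\}$. Put $\o=-\<dY,\hY\>$, and let $u$ be the vector field $g$-dual to $\o$. Then $\psi=dY-\o Y$ is an isometry from $TM$ onto $V\cap\{Y,\hY\}^\perp$. The structure equations are
\begin{equation}\label{str}
\begin{split}
&dY=\o Y+\psi,\qquad d\hY=-\o\hY+\psi\circ O,\\
&X(\psi Z)=\psi\nabla'_XZ+\<OX,Z\>Y+\<X,Z\>\hY+\alpha(X,Z),\\
&X\xi=-\psi A_\xi X+\nabla^\perp_X\xi\qquad(\xi\in V^\perp).
\end{split}
\end{equation}
Here $O$ is the orthogonal tensor of the introduction and $\nabla'$ is a metric connection. The form $\alpha$ takes values in $V^\perp$, and $\<A_\xi X,Z\>=\<\alpha(X,Z),\xi\>$.

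The equations $d^2Y=d^2\hY=0$ give
\begin{gather}
d\o(X,Z)=\<X,OZ\>-\<OX,Z\>,\label{dom}\\
\alpha(X,Z)=\alpha(Z,X),\qquad \alpha(X,OZ)=\alpha(OX,Z).\label{sym}
\end{gather}
They also show that $\nabla'$ and $O^{-1}\nabla'O$ have torsion $\pm(\o(X)Z-\o(Z)X)$ respectively. A metric connection is determined by its torsion. So, with $\nabla$ the Levi-Civita connection of $g$,
\begin{equation}\label{conn}
\nabla'=\nabla+B,\quad O^{-1}\nabla'O=\nabla-B,\qquad B_XZ=\<X,Z\>u-\o(Z)X .
\end{equation}
In particular
\begin{equation}\label{dO}
\nabla_XO=-B_XO-OB_X .
\end{equation}
The Codazzi equation reads
\begin{equation}\label{cod}
\nabla^\perp_X\alpha(Z,w)-\nabla^\perp_Z\alpha(X,w)
+\alpha(X,\nabla'_Zw)-\alpha(Z,\nabla'_Xw)=\alpha([X,Z],w).
\end{equation}
Let $D$ be the connection induced on $V$. By the Gauss equation its curvature $R^D$ annihilates $Y$ and $\hY$, and $\<R^D(X,Z)\psi w,\psi v\>$ equals
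\[
G(X,Z,w,v):=\<\alpha(Z,w),\alpha(X,v)\>-\<\alpha(X,w),\alpha(Z,v)\>.
\]

\begin{remark}\label{mcs}
The forms $\alpha$ and $\hat\alpha=\alpha(\cdot,O\cdot)$ are the second fundamental forms of $f$ and $\hat f$ relative to the sphere $V$. Thus $V$ is the mean curvature sphere of $f$ exactly when $\operatorname{tr}\alpha=0$, and likewise for $\hat f$. If $n=2$ and $O$ is not symmetric, both traces vanish by \eqref{sym}. An umbilic-free pair of this kind is a dual pair of S-Willmore surfaces \cite{Ej,Ma}.
\end{remark}

There is a unique isometry $\Phi$ of $V$ with $\Phi Y=\hY$ and $\Phi\,dY=d\hY$. It is given by
\begin{equation}\label{Phi}
\Phi\psi X=\psi OX-2\o(X)\hY,\qquad \Phi\hY=Y-2\psi Ou+2|u|^2\hY .
\end{equation}
Define the symmetric tensor $S(X,Z)=-(\nabla_X\o)Z-(\nabla_Z\o)X$.

\begin{lemma}\label{S}
$\Phi$ is parallel if and only if $S=0$. In general,
\begin{equation}\label{gauss}
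\begin{split}
G(X,Z,Ow,Ov)-G(X,Z,w,v)={}&S(Z,w)\<X,v\>+S(X,v)\<Z,w\>\\
&-S(X,w)\<Z,v\>-S(Z,v)\<X,w\>.
\end{split}
\end{equation}
If $S$ vanishes identically, then $G(X,Z,Ou,v)=0$ for all $X,Z,v$.
\end{lemma}

\begin{proof}
The endomorphism $\Gamma_X=\Phi^{-1}(D_X\Phi)$ is skew, and $\Gamma_XY=0$. By \eqref{str}, \eqref{conn} and \eqref{Phi}, both $D_X(\Phi\psi Z)$ and $\Phi D_X(\psi Z)$ have the form
\[
\psi O\big(\nabla_XZ-\<X,Z\>u-\o(Z)X\big)+\<X,Z\>Y+\big(c+2\o(X)\o(Z)\big)\hY .
\]
For the first, $c=\<X,OZ\>-2X(\o(Z))$. For the second, $c=\<OX,Z\>-2\o(\nabla_XZ)$. Their difference is $S(X,Z)\hY$ by \eqref{dom}. Hence
\[
\Gamma_X\psi Z=S(X,Z)Y,\qquad \Gamma_X\hY=\psi SX,
\]
which proves the first assertion.

It also follows that $[\Gamma_X,\Gamma_Z]=0$, so $\Phi^{-1}R^D\Phi=R^D+d^D\Gamma$. Modulo $Y$ we have
\[
(D_X\Gamma_Z)\psi w\equiv S(Z,w)\psi X-\<X,w\>\psi SZ .
\]
Antisymmetrizing and pairing with $\psi v$ gives \eqref{gauss}. Finally, if $\Phi$ is parallel then $R^D\Phi\hY=\Phi R^D\hY=0$. By \eqref{Phi} this is the last assertion.
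\end{proof}

For $n\ge3$ the right hand side of \eqref{gauss} vanishes identically only if $S=0$, as one sees by taking traces.

\section{Blaschke pairs of dimension at least three}

Assume $n\ge3$. We work on the open dense set where the number of distinct eigenvalues of $O$ is locally constant. There the eigenvalues $\mu$ and the eigenbundles $E_\mu\subset TM\otimes\C$ are smooth. The $E_\mu$-component of a vector $w$ is written $w_\mu$. For $\e=\pm1$ we regard $E_\e$ as a real bundle, also written $E_\pm$. Since $O$ is orthogonal and \eqref{sym} holds,
\[
\<E_\mu,E_\nu\>=0\ \text{ unless }\nu=\bar\mu,\qquad
\alpha(E_\mu,E_\nu)=0\ \text{ unless }\nu=\mu .
\]

\begin{lemma}\label{eig}
If $\dim E_\e\ge2$, then $u_\e=0$. For a section $w$ of $E_\e$ and a non-real eigenvalue $\mu$,
\begin{equation}\label{dw}
(\nabla_Xw)_{-\e}=0,\qquad(\nabla_Xw)_\mu=-\frac{\e+\mu}{\e-\mu}\,(B_Xw)_\mu .
\end{equation}
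\end{lemma}

\begin{proof}
By \eqref{dO}, $(\e-O)\nabla_Xw=-(\e+O)B_Xw$. The components in $E_{-\e}$ and $E_\mu$ give \eqref{dw}. The component in $E_\e$ gives $\<X,w\>u_\e=\o(w)X_\e$. If $\dim E_\e\ge2$, choose $X\in E_\e$ nonzero and orthogonal to $w$. Then $\o(w)=0$.
\end{proof}

\begin{lemma}\label{key}
Suppose that $O$ has a non-real eigenvalue $\mu$.

{\rm(1)} $\alpha(u_\e,\cdot)=0$ for $\e=\pm1$.

{\rm(2)} At a point where $S\ne0$, the eigenvalues $\mu,\bar\mu$ are simple and all others are real. Moreover $u_+=u_-=0$, and $\alpha$ does not vanish on $E_\mu$.

{\rm(3)} On an open set where $S=0$, we have $\alpha(u,\cdot)=0$.
\end{lemma}

\begin{proof}
Let $a$ be a local section of $E_\mu$ with $\<a,\bar a\>=1$.

(1) Let $w$ be a real section of $E_\e$. Then $B_aw=-\o(w)a$. By \eqref{dw},
\[
\nabla_aw\equiv c\,\o(w)a\pmod{E_\e},\qquad c=\frac{\e+\mu}{\e-\mu}\in i\R\setminus\{0\}.
\]
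Thus $\nabla'_aw\in E_\mu\oplus E_\e$. So every term on the left of \eqref{cod} vanishes for $X=a$, $Z=\bar a$, and we get $\alpha([a,\bar a],w)=0$. On the other hand,
\[
\<[a,\bar a],w\>=-\<\bar a,\nabla_aw\>+\<a,\nabla_{\bar a}w\>=-2c\,\o(w).
\]
Hence $[a,\bar a]_\e=-2c\,u_\e$, and (1) follows.

(2) Let $\Pi$ be the real plane spanned by the real and imaginary parts of $a$. Its complement $\Pi^\perp$ is nonzero and $O$-invariant. For $(w,v)=(a,\bar a)$ the left side of \eqref{gauss} vanishes. Taking $X=a$ and $Z=\bar a$ gives $S(a,\bar a)=0$. Taking $X=a$ and $Z\in\Pi^\perp$ gives $S(\Pi,\Pi^\perp)=0$.

Next take $(X,Z,w,v)=(a,b,b',\bar a)$, where $b,b'\in\Pi^\perp\otimes\C$ and $Ob'=\nu b'$. The left side of \eqref{gauss} is
\[
-(\nu\bar\mu-1)\<\alpha(a,b'),\alpha(b,\bar a)\>,
\]
which vanishes whether or not $\nu=\mu$. The right side is $S(b,b')$. Thus $S$ vanishes on $\Pi^\perp$, and it is determined by $S(a,a)$.

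If $O$ had a non-real eigenvalue on $\Pi^\perp$, the same argument for a plane in $\Pi^\perp$ would show that $S$ vanishes on $\Pi$ too. So $S\ne0$ forces $\Pi^\perp=E_+\oplus E_-$. For a unit vector $w\in E_\e$, equation \eqref{gauss} with arguments $(a,w,w,a)$ now gives
\begin{equation}\label{umb}
(\e\mu-1)\<\alpha(w,w),\alpha(a,a)\>=S(a,a)\ne0 .
\end{equation}
Therefore $\alpha(a,a)\ne0$ and $\alpha(w,w)\ne0$. By (1), $u_\e=0$.

(3) Let $\nu$ be any non-real eigenvalue, $X\in E_\nu$, and $w=Ou$. By Lemma~\ref{S},
\[
0=G(X,\bar X,w,\overline{w_\nu})=-|\alpha(X,w_\nu)|^2 .
\]
So $\alpha(u_\nu,\cdot)=0$. Together with (1) this proves (3).
\end{proof}

\section{Conical pairs correspond to holomorphic isotropic cones}

By a \emph{cone} we mean an immersion into a vector space whose position vector is everywhere tangent. An \emph{isotropic cone} is a holomorphic cone $\zeta$ in $\C^k$ with $\<d\zeta,d\zeta\>=0$. Away from the origin it is a piece of the cone over a holomorphic isotropic submanifold of the quadric $Q^{k-2}$. In dimension two these are the cones over 1-isotropic curves. The real part $\re\zeta$ is an immersion with metric $\frac12|d\zeta|^2$; it is a minimal real K\"ahler cone, cf.\ \cite{DG}. We write $(b_1\wedge b_2)v=\<b_2,v\>b_1-\<b_1,v\>b_2$.

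\begin{definition}\label{conical}
Let $\L=\L_0\oplus\L_-\oplus\L_1\oplus\dots\oplus\L_m$ be an orthogonal splitting in which $\L_0$ has index one. Take
\begin{itemize}
\item a cone $F_0:C_0\to\L_0$ whose metric has index one, and constant vectors $b_1,b_2$, possibly zero, which are tangent to $F_0$ everywhere;
\item a cone $F_-:C_-\to\L_-$, which may be absent;
\item isotropic cones $\zeta_j:C_j\to\L_j\otimes\C$ and constants $\theta_j\in(0,\pi)$, for $1\le j\le m$, where $m\ge0$.
\end{itemize}
On the product $C$ of these manifolds, of real dimension $n+2$, put
\[
F=F_0+F_-+\sum_j\re\zeta_j,\qquad
\hat F=e^{b_1\wedge b_2}F_0-F_-+\sum_j\re(e^{i\theta_j}\zeta_j).
\]
Let $M^n$ be a hypersurface of $\{\<F,F\>=0,\ F\ne0\}$ transverse to the position vector field. Where $[F]\ne[\hat F]$, we call $([F],[\hat F])|_M$ a \emph{conical pair}.
\end{definition}

\begin{theorem}\label{thmcone}
Every conical pair is a Blaschke pair with $S=0$ and $\alpha(u,\cdot)=0$. Conversely, a Blaschke pair with these two properties is locally conical.
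\end{theorem}

\begin{proof}
The immersions $F$ and $\hat F$ induce the same metric. They have the same tangent space $V$ at each point, and the same position vector field on $C$. In particular $\<F,F\>=\<\hat F,\hat F\>$. Hence their restrictions to $M$ form a Blaschke pair with congruence $V$ and $\Phi=d\hat F\circ dF^{-1}$. This tensor is parallel, because $D$ is the Levi-Civita connection of both immersions. So $S=0$. Further,
\[
\Phi\hat F=e^{2b_1\wedge b_2}F_0+F_-+\sum_j\re(e^{2i\theta_j}\zeta_j)
\]
has its derivative in $V$. By \eqref{Phi} this means $\alpha(\cdot,Ou)=0$, which is equivalent to $\alpha(u,\cdot)=0$.

For the converse we construct a cone with tangent spaces $V$, split it by means of $\Phi$, and identify the factors.

Put $F(x,s,s')=sY(x)+s'\hY(x)$ for $(s,s')$ near $(1,0)$. Since $dF(X)\equiv\psi(s+s'O)X$ modulo $Y,\hY$, this is a Lorentzian cone $C^{n+2}$ with tangent spaces $V$. Its Levi-Civita connection is $D$, so $\Phi$ is a parallel tensor on $C$. For $v\equiv\psi X$ and $v'\equiv\psi Z$ modulo $Y,\hY$, its second fundamental form is
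\[
II(v,v')=\alpha\big((s+s'O)^{-1}X,Z\big).
\]
Let $\mathcal N$ be spanned by $Y$, $\hY$ and all $\psi O^ku$. By hypothesis and \eqref{sym}, $II(\mathcal N,\cdot)=0$. By \eqref{Phi}, $\mathcal N$ is $\Phi$-invariant, and $\Phi$ acts on $V/\mathcal N$ as $O$ does. Therefore
\begin{equation}\label{IIPhi}
II(\Phi v,v')=II(v,\Phi v').
\end{equation}

The Lorentz transformation $\Phi$ preserves the time orientation. Its normal form gives an orthogonal splitting $V=V_0\oplus V_-\oplus V_1\oplus\dots\oplus V_m$, as follows. The summand $V_0$ is the sum of the generalized eigenspaces of the positive eigenvalues, and it has index one. On it $\Phi=e^\Theta$, where $\Theta$ is zero or generates a boost or a null rotation. On $V_-$ we have $\Phi=-1$. On $V_j$, $j\ge1$, we have $\Phi=\cos\theta_j+\sin\theta_jJ_j$, with $J_j$ an orthogonal complex structure and the $\theta_j\in(0,\pi)$ distinct.

Since $\Phi$ is parallel, the projections $\pi_j$ onto the summands, $\Theta$, and the $J_j$ are polynomials in $\Phi$ with constant coefficients. For any such polynomial $q(\Phi)$, equation \eqref{IIPhi} and $II(\cdot,F)=0$ give
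\begin{equation}\label{dq}
d\big(q(\Phi)F\big)(v)=q(\Phi)v+II\big(q(\Phi)v,F\big)=q(\Phi)v .
\end{equation}
The summands are parallel, so $C$ is locally a product of their leaves $C_j$. By \eqref{dq}, $F_j=\pi_jF$ is a function on $C_j$ alone, and it is a cone with tangent spaces $V_j$. The variables on different factors are independent. Hence the spans $\L_j$ of the tangent spaces of the $F_j$ are mutually orthogonal. As $\L_0$ contains a timelike vector, the others are spacelike. We enlarge $\L_0$ so that their sum is $\L$.

For $j\ge1$ put $\zeta_j=F_j-iJ_jF_j$. By \eqref{dq}, $d\zeta_j(v)=v-iJ_jv$ on $V_j$. The parallel structure $J_j$ is integrable, so $\zeta_j$ is an isotropic cone. We have $F_j=\re\zeta_j$ and $\Phi F_j=\re(e^{i\theta_j}\zeta_j)$.

Finally, $\Phi$ acts on $V/\mathcal N$ as an isometry of a Euclidean space. So it is the identity on the image of $V_0$, and $\Theta V_0\subset\mathcal N$. Thus $\Theta V_0$ is a parallel subbundle, of rank $0$ or $2$, on which $II$ vanishes. It is therefore a constant subspace of $\L_0$, and $\Theta=b_1\wedge b_2$ with constant vectors $b_1,b_2$ in it. Hence $\Phi F$ is the map $\hat F$ of Definition~\ref{conical}. At $(s,s')=(1,0)$ we recover $F=Y$ and $\hat F=\hY$.
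\end{proof}

\begin{remark}
Let $[\xi]$ be a holomorphic 1-isotropic curve in $Q^{k-2}$, and take $\L_0=C_0=\R^2_1$ with a boost. We obtain the pair $\re(w\xi(z))$, $\re(\lambda w\xi(z))$ in $\R^k$, with a constant $\lambda\in\C\setminus\R$. Its second fundamental forms differ by a rotation, as in an associated family of minimal surfaces.
\end{remark}

\section{The remaining pairs are extensions of curves or surfaces}

Let $Y_0,\hY_0:P\to\L_0$ be the normalized lifts of a Blaschke pair in a Lorentz space $\L_0$. Call a constant vector $e\in\L_0$ \emph{admissible of sign $\e$} if
\[
r:=\<Y_0,e\>=\e\<\hY_0,e\>\quad\text{and $r$ is nowhere zero.}
\]
This says that the two immersions are isometric for the space form metric defined by $e$. The sign $\e=-1$ occurs when they lie in the two hyperbolic spaces on opposite sides of the hypersphere $e^\perp$.

\begin{definition}\label{ext}
Let $e_+,e_-$ be orthogonal admissible vectors of signs $+$ and $-$, with functions $r_\pm$. One of the two may be absent. Let $\L=\L_0\oplus U_+\oplus U_-$ with $U_\pm$ Euclidean. The quadric
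\[
\Sigma_\pm=\{\delta=\lambda e_\pm+v:\ v\in U_\pm,\ \<\delta,\delta\>+2\lambda=0\}
\]
is a space form of curvature $\<e_\pm,e_\pm\>$. The \emph{extension} of the \emph{profile} $(Y_0,\hY_0)$ by immersions $\delta_\pm:M_\pm\to\Sigma_\pm$ is the pair on $P\times M_+\times M_-$ given by
\begin{equation}\label{extf}
Y=Y_0+r_+\delta_++r_-\delta_-,\qquad \hY=\hY_0+r_+\delta_+-r_-\delta_- .
\end{equation}
\end{definition}

If there is one factor and it is open in $\Sigma_\e$, this is the cylinder, the cone or the rotational submanifold over the profile, according as $e_\e$ is null, timelike or spacelike.

\begin{lemma}\label{extlem}
An extension is a Blaschke pair with $\o=\o_0$ and $O=O_0\oplus1\oplus(-1)$. On $TP$, its form $\alpha$ is isometric to that of the profile.
\end{lemma}

\begin{proof}
For $q\in M_+\times M_-$ put $T_qv=v+\<v,e_+\>\delta_++\<v,e_-\>\delta_-$. The equations of $\Sigma_\pm$ show that $T_q:\L_0\to\L$ is a linear isometric embedding. They also show that $T_q\L_0$ and the images of $d\delta_+$ and $d\delta_-$ are mutually orthogonal. Now $Y=T_qY_0$ and $\hY=T_q\hY_0$, while
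\[
dY=T_q\,dY_0+r_+d\delta_++r_-d\delta_-,\qquad
d\hY=T_q\,d\hY_0+r_+d\delta_+-r_-d\delta_- .
\]
All the assertions follow.
\end{proof}

\begin{theorem}\label{thmext}
Let $n\ge3$, and let the multiplicities of $O$ be constant.

{\rm(1)} If $O$ is symmetric and $u\ne0$, the pair is locally an extension of a pair of curves with $O_0=-\e$ by one factor of sign $\e$.

{\rm(2)} If $O$ is not symmetric and $S\ne0$, the pair is locally an extension of an umbilic-free, non-Ribaucour pair of surfaces.
\end{theorem}

\begin{proof}
We first show that $g$ is a warped product, and then integrate the structure equations.

In case (1), some $E_\e$ has dimension at least two. By Lemma~\ref{eig}, $u$ lies in $\Pi:=E_{-\e}$, and $\Pi$ is a line bundle. By \eqref{dw} both eigenbundles are parallel. So $M$ is locally a Riemannian product $P\times M_\e$ with $TP=\Pi$. We put $r_\e=1$.

In case (2), Lemma~\ref{key} gives $TM=\Pi\oplus E_+\oplus E_-$ with $\dim\Pi=2$ and $u\in\Pi$. Orient $\Pi$ so that $O=e^{2tJ}$ on it, where $0<t<\pi/2$ and $J$ is the rotation by $\pi/2$. Take $a$ with $Ja=ia$ and $\<a,\bar a\>=1$. Pairing \eqref{dO} with $a$ and $\bar a$ gives $X(e^{2it})=-2e^{2it}\<B_Xa,\bar a\>$. Since $\<B_Xa,\bar a\>=-i\<Ju,X\>$, we obtain
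\begin{equation}\label{gradt}
\nabla t=Ju .
\end{equation}
Put $r_+=\sin t$ and $r_-=\cos t$. For $w\in E_\e$ we have $B_Xw=\<X,w\>u$. On $\Pi$ the operator $(\e+O)(\e-O)^{-1}$ is $(\cot t)J$ for $\e=1$ and $-(\tan t)J$ for $\e=-1$. So \eqref{dw} becomes
\begin{equation}\label{warp}
\nabla_Xw\equiv-\<X,w\>\nabla\log r_\e\pmod{E_\e}.
\end{equation}
It follows that the sum of any two of $\Pi,E_+,E_-$ is integrable. Thus $M$ is locally a product $P\times M_+\times M_-$, and $t$ is a function on $P$ by \eqref{gradt}.

In both cases use product coordinates $(p,q_+,q_-)$, ignoring an absent factor. Let $w$ be a coordinate field on $M_\e$, and $X$ a coordinate field on one of the other factors. Then $\nabla_Xw=\nabla_wX=(X\log r_\e)w$; in case (2) this follows from \eqref{warp}. Moreover $\o(w)=0$, $B_Xw=0$ and $\alpha(X,w)=0$. So \eqref{str} gives
\[
wY=\psi w,\qquad w\hY=\e\psi w,\qquad X(\psi w/r_\e)=0 .
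\]
Fix a base point $q^0$, and let $(Y_0,\hY_0)$ be the restriction of the pair to $P\times\{q^0\}$. It is a Blaschke pair, because $\Pi$ is $O$-invariant. Integrating the equations above, we obtain \eqref{extf} for certain immersions $\delta_\e:M_\e\to\L$ which vanish at the base point.

Let $W_\e$ be the span of the values of $\delta_\e$. It is also the span of the values of $d\delta_\e$. As $q_+$ and $q_-$ are independent, $W_+\perp W_-$. The identities $\<Y,d\delta_\e\>=\<\hY,d\delta_\e\>=0$ then read
\[
\<Y_0/r_\e,d\delta_\e\>=\e\<\hY_0/r_\e,d\delta_\e\>=-\<\delta_\e,d\delta_\e\>.
\]
The right side does not depend on $p$. Hence there is a linear form $\lambda_\e$ on $W_\e$ with
\[
\<Y_0,v\>=\e\<\hY_0,v\>=r_\e\lambda_\e(v)\quad(v\in W_\e),\qquad
\<\delta_\e,\delta_\e\>+2\lambda_\e(\delta_\e)=0 .
\]
If $\lambda_\e$ were zero, differentiating the last equation twice at the base point would give $\<d\delta_\e,d\delta_\e\>=0$ there. So $\lambda_\e\ne0$.

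The space $U_\e=\ker\lambda_\e$ is orthogonal to the timelike vector $Y_0+\hY_0$, hence Euclidean. Let $e_\e\in W_\e$ be the vector orthogonal to $U_\e$ with $\lambda_\e(e_\e)=1$, and let $\L_0=(U_+\oplus U_-)^\perp$. These are the data of Definition~\ref{ext}. In case (2) the profile is umbilic-free by Lemmas~\ref{key}(2) and~\ref{extlem}.
\end{proof}

\begin{remark}
The profiles in case (1) are easily found. Take any regular curve $Y_0$ in the light cone with $\<Y_0,e\>=1$, and solve
\[
\hY_0'=-\o\hY_0-\e(Y_0'-\o Y_0),\qquad \o=-\<Y_0',\hY_0\>.
\]
This equation preserves the conditions $\<\hY_0,\hY_0\>=0$, $\<Y_0,\hY_0\>=-1$ and $\<\hY_0,e\>=\e$. The resulting extensions are Darboux pairs in the sense of \cite{To}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Near each point of an open dense set, the multiplicities of $O$ are constant, and each of $u$ and $S$ is either identically zero or nowhere zero.

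Suppose that $O$ is symmetric. If $u=0$, then $S=0$, and the pair is conical by Theorem~\ref{thmcone}. If $u\ne0$, it is of type (II) by Theorem~\ref{thmext}.

Suppose that $O$ is not symmetric. If $S=0$, the pair is conical by Lemma~\ref{key}(3) and Theorem~\ref{thmcone}. If $S\ne0$, it is of type (III) by Theorem~\ref{thmext} and Remark~\ref{mcs}.

The converse is contained in Theorem~\ref{thmcone} and Lemma~\ref{extlem}.

Now consider a pair of type (III). It is not Ribaucour, so \eqref{dom} shows that $u\ne0$ on a dense set. On $TP$ the form $\alpha$ is nonzero and trace-free, so $\alpha(u,\cdot)\ne0$ on that set. Thus the pair is not conical on any open set. By Lemma~\ref{key}(3), $S$ vanishes on no open set.

Suppose that $f$ and $\hat f$ were M\"obius congruent on an open set. The trace-free second fundamental form is M\"obius invariant. So $\hat\alpha=\tau\alpha+g\otimes\eta$ for an isometry $\tau$ of $V^\perp$ and a section $\eta$. Evaluating on $(a,\bar a)$, with $a$ a non-real eigenvector of $O$, gives $\eta=0$. Then the left side of \eqref{gauss} vanishes. Hence $S=0$, a contradiction.
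\end{proof}

In particular, the duality of Willmore surfaces has no direct analogue in higher dimensions.

\begin{corollary}
If $n\ge3$ and the spheres of a Blaschke pair are the mean curvature spheres of both immersions, then the pair is locally conical on an open dense set.
\end{corollary}

\begin{proof}
Since $\operatorname{tr}\alpha=\operatorname{tr}\hat\alpha=0$, the traces of $\alpha$ on $E_+$ and on $E_-$ vanish. This contradicts \eqref{umb}, so case (2) of Theorem~\ref{thmext} cannot occur. In case (1), $\alpha$ vanishes on the line $\Pi=\R u$. Then $\alpha(u,\cdot)=0$ and $\hat\alpha=\e\alpha$. So $S=0$ by \eqref{gauss}, and Theorem~\ref{thmcone} applies.
\end{proof}

\section{The geometry of Willmore surfaces isometric to their duals}

Let now $n=2$ and $O=e^{2tJ}$ with $0<t<\pi/2$. As in \eqref{gradt}, $u=-J\nabla t$, so $\nabla'=\nabla-dt\otimes J$. Put $\chi=\psi\circ e^{tJ}$ and $\beta=\alpha(\cdot,e^{tJ}\cdot)$. The form $\beta$ is symmetric and trace-free. From now on $A_\xi$ denotes its shape operator. Then \eqref{str} becomes
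\begin{equation}\label{str2}
\begin{split}
&dY=\o Y+\chi e^{-tJ},\qquad d\hY=-\o\hY+\chi e^{tJ},\qquad
d\xi=-\chi A_\xi+\nabla^\perp\xi,\\
&X(\chi Z)=\chi\nabla_XZ+\<e^{tJ}X,Z\>Y+\<e^{-tJ}X,Z\>\hY+\beta(X,Z).
\end{split}
\end{equation}
The integrability conditions are the usual Codazzi and Ricci equations for $\beta$, together with
\begin{equation}\label{toda}
\Delta t=2\sin2t,\qquad K=-2\cos2t-\tfrac12|\beta|^2,
\end{equation}
where $K$ is the curvature of $g$.

\begin{proposition}\label{system}
Up to a constant factor, the admissible vectors are
\[
e_+=-\sin t\,(Y+\hY)+\chi\nabla t+\nu_+,\qquad
e_-=\cos t\,(Y-\hY)+\chi J\nabla t+\nu_- .
\]
Here $\nu_+$ is any section $\nu$ of $V^\perp$ satisfying
\begin{equation}\label{sys}
\Hess t=\sin2t\;g+\<\beta,\nu\>,\qquad \nabla^\perp\nu=-\beta(\cdot,\nabla t),
\end{equation}
and $\nu_-$ is any solution of \eqref{sys} with $\beta(\cdot,J\cdot)$ in place of $\beta$.

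Conversely, take a simply connected oriented surface $(P,g)$ and a function $t:P\to(0,\pi/2)$ with $dt\ne0$. Let $\beta$ be a trace-free symmetric form with values in a Euclidean bundle with metric connection, satisfying the Codazzi and Ricci equations. If \eqref{sys} has a solution, these data come from a Blaschke pair with an admissible vector of sign $+$. The same holds for the sign $-$, with $\beta(\cdot,J\cdot)$ in \eqref{sys}.
\end{proposition}

\begin{proof}
Write $e_+=-r(Y+\hY)+\chi v+\nu$. The $Y$- and $\hY$-components of $de_+=0$ say that $e^{\mp tJ}v=\nabla r\pm ru$. Equivalently, $v=r\nabla t/\sin t$ and $r/\sin t$ is constant. With $r=\sin t$, the other two components are \eqref{sys}.

For $e_-=r(Y-\hY)+\chi v+\nu$ the same computation gives $r=\cos t$ up to a constant factor, and $v=J\nabla t$. The remaining equations are
\[
A_\nu=J(\Hess t-\sin2t),\qquad \nabla^\perp\nu=-\beta(\cdot,J\nabla t),
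\]
which is \eqref{sys} for $\beta(\cdot,J\cdot)$.

For the converse we must derive \eqref{toda}. The trace of the first equation in \eqref{sys} is $\Delta t=2\sin2t$. Its divergence is
\[
(4\cos2t+K)\nabla t=\big(2\cos2t-\tfrac12|\beta|^2\big)\nabla t .
\]
So \eqref{toda} holds and \eqref{str2} is integrable. The form $\beta(\cdot,J\cdot)$ has the same norm as $\beta$ and also satisfies the Codazzi equation, so the argument covers the other sign.
\end{proof}

In codimension one the system reduces to a single first order equation. Away from umbilics, the Codazzi equation provides a conformal coordinate $z=x+iy$ with $\beta=dx^2-dy^2$. We regard $\nu$ as a function, and write $g=e^{2\varphi}|dz|^2$ and $\kappa=\<e_+,e_+\>$. Then
\begin{equation}\label{first}
\nu_x=-e^{-2\varphi}t_x,\qquad \nu_y=e^{-2\varphi}t_y,\qquad
|\nabla t|^2+\nu^2-2\sin^2t=\kappa .
\end{equation}
Eliminating $\varphi$ gives
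\begin{equation}\label{pde}
4\,\nu_z\,t_z=\nu^2-2\sin^2t-\kappa .
\end{equation}

\begin{proposition}\label{codim1}
Let $\kappa\in\R$, and let $(t,\nu)$ be a real solution of \eqref{pde} with $0<t<\pi/2$, $t_xt_y\ne0$ and negative right hand side. Then it determines locally a profile of type {\rm(III)} in $\S^3$. The analytic solutions depend on two functions of one variable.
\end{proposition}

\begin{proof}
Define $\varphi$ by the last equation in \eqref{first}. The other two then follow from \eqref{pde}, and they say that $d\nu=-\beta(\cdot,\nabla t)$. Put
\[
R=\Hess t-\sin2t\;g-\nu\beta .
\]
Differentiating the last equation in \eqref{first} gives $R(\nabla t,\cdot)=0$. The identity $d(d\nu)=0$ and the Codazzi equation show that $\Hess t$ commutes with $\beta$. So $R$ is diagonal in the coordinates $x,y$. Since $t_xt_y\ne0$, we get $R=0$, and Proposition~\ref{system} applies.

Equation \eqref{pde} can be written as
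\[
t_y^2=(\nu^2-2\sin^2t-\kappa)\,t_x/\nu_x-t_x^2,\qquad \nu_y=-\nu_xt_y/t_x .
\]
The required inequalities hold for a nonempty open set of data $t(x,0),\nu(x,0)$. For instance, take $\nu^2<\kappa+2\sin^2t$, $t_x>0$, and $\nu_x<0$ small. The Cauchy--Kovalevskaya theorem finishes the proof.
\end{proof}

\begin{example}\label{hopf}
Let $(\,,)$ be the Hermitian product of $\C^2$, linear in the first variable. Let $H(s)\not\equiv0$ solve $H''+2H(1+H^2)=0$. Let $\gamma(s)$ solve $\gamma''=-\gamma+2iH\gamma'$, with $\gamma,\gamma'$ a unitary basis. Then $e^{iw}\gamma(s)$ is one of Pinkall's Willmore Hopf cylinders in $\S^3$ \cite{Pi}. Put
\[
\Lambda=1+H^2+iH',\qquad \eta=\gamma-iH\gamma',\qquad m=H\gamma+i\gamma',\qquad
\hat\gamma=\gamma-2\eta/\bar\Lambda .
\]
One has $\Lambda'=-2iH\Lambda$ and $\eta'=iH\eta+\bar\Lambda\gamma'$. Therefore
\[
\hat\gamma'=-\gamma'+2iH\eta/\bar\Lambda .
\]
Using $|\eta|^2=\re\Lambda$, one checks that $\hat\gamma,\hat\gamma'$ is again a unitary basis. So $e^{iw}\gamma$ and $e^{iw}\hat\gamma$ both induce the metric $ds^2+dw^2$. Since $(\eta,m)=0$,
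\[
(\gamma,m)=(\hat\gamma,m)=H,\qquad(\gamma',m)=-i,\qquad(\hat\gamma',m)=i .
\]
Hence both surfaces are tangent to the sphere $\{v\in\S^3:\re(v,e^{iw}m)=H\}$. From $m'=(H'-i)\gamma-H\gamma'$ and $(m',\eta)=-i\Lambda$, their second fundamental forms relative to this sphere are
\[
H(ds^2-dw^2)+2\,ds\,dw\qquad\text{and}\qquad H(ds^2-dw^2)-2\,ds\,dw .
\]
Where $H\ne0$, these have different principal directions. Consequently the hypersurfaces
\[
(\sigma e^{iw}\gamma(s),v),\qquad(\sigma e^{iw}\hat\gamma(s),v),\qquad \sigma>0,\ v\in\R^{n-3},
\]
of $\R^{n+1}$ form a Blaschke pair which is neither Ribaucour nor M\"obius congruent. Each of them has three distinct principal curvatures.
\end{example}

Proposition~\ref{codim1} and Example~\ref{hopf} prove Theorem~\ref{second}(1), since the factor $\delta_+$ may have any dimension and codimension.

\section{Relationship with isotropic curves and minimal surfaces in $\R^3$}

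We recall the case $m=2$ of \cite[Theorem 1.2]{LMWX}. Let $\xi_1,\xi_2$ be an orthonormal frame of $V^\perp$, where $V$ is the mean curvature sphere of an umbilic-free Wintgen ideal surface in $\S^4$. Then $[\xi]=[\xi_1-i\xi_2]$ is a holomorphic 1-isotropic curve in
\[
Q^4_+=\{[\xi]\in\C P^5:\<\xi,\xi\>=0,\ \<\xi,\bar\xi\>>0\}.
\]
Conversely, the envelope of such a curve is Wintgen ideal at its regular points. The envelope has two sheets, both conformal to the curve. So they form a Blaschke pair where they are immersed.

\begin{theorem}\label{hyper}
Suppose that this pair is connected and non-Ribaucour. It has an admissible vector if and only if $[\xi]$ lies in a hyperplane of $\C P^5$. In that case it has orthogonal admissible vectors of both signs, and the hyperplane section is a smooth quadric $Q^3$.
\end{theorem}

\begin{proof}
The Wintgen ideal condition says that $\beta(X,JZ)=J^\perp\beta(X,Z)$ for one of the two parallel rotations $J^\perp$ of $V^\perp$ by $\pi/2$. Equivalently, $A_{J^\perp\nu}=JA_\nu$. We take $\xi_2=J^\perp\xi_1$.

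A section $\nu$ solves \eqref{sys} for $\beta$ if and only if $J^\perp\nu$ solves it for $\beta(\cdot,J\cdot)$. So an admissible vector of either sign yields both $e_+$ and $e_-$, with $\nu_-=J^\perp\nu_+$. Their formulas show that they are orthogonal and that $c=e_+-ie_-$ satisfies $\<c,c\>=-2$. The component of $c$ in $V^\perp\otimes\C$ is $\nu_+-iJ^\perp\nu_+$, a multiple of the isotropic vector $\xi$. Hence $\<c,\xi\>=0$.

Conversely, suppose that $\<c,\xi\>=0$ for a constant $c\ne0$. Then
\[
c=c_1Y+c_2\hY+\chi v+\sigma\xi .
\]
The image of $A_\xi=(1-iJ)A_{\xi_1}$ is the isotropic line $T^{1,0}$ on which $J=i$. So $\<c,d\xi\>=0$ gives $v\in T^{1,0}$. By \eqref{str2}, the $\chi$-component of $dc=0$ is
\[
c_1e^{-tJ}X+c_2e^{tJ}X+\nabla_Xv-\sigma A_\xi X=0 .
\]
Its $T^{0,1}$-part gives $c_1=\rho e^{-it}$ and $c_2=-\rho e^{it}$ for some function $\rho$. As $\<c,c\>=2\rho^2$, this function is constant.

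If $\rho=0$, the $Y$-component of $dc=0$ gives $v=0$, and then $\sigma=0$. This is impossible, so we may scale $c$ to make $\rho=-i$. Then
\[
\<c,Y\>=\sin t-i\cos t,\qquad \<c,\hY\>=\sin t+i\cos t .
\]
Thus the real and imaginary parts of $c$ are admissible.
\end{proof}

This proves Theorem~\ref{second}(2).

When $e_+$ is null, take it as the pole of the complex stereographic projection of \cite[Section 6]{LMWX}. The curve $[\xi]$ becomes a null curve in $\C^4$ whose last coordinate is an imaginary constant. So it is given by a minimal surface in $\R^3$ and its conjugate. The envelope is then a special case of the superconformal surfaces of Dajczer and Tojeiro \cite{DT3}. We write it out and check it directly.

\begin{example}
Let $x:P\to\R^3$ be a simply connected minimal surface without flat points, with unit normal $\mathbf n$. Let $x^*$ be its conjugate, $dx^*=\mathbf n\times dx$. Put $h=\<x^*,\mathbf n\>$, fix $k>0$, and define
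\[
\phi_\pm=(x+\mathbf n\times x^*\pm k\mathbf n,\ \pm h):P\to\R^4 .
\]
Then
\[
d\phi_\pm=(d\mathbf n\times x^*\pm k\,d\mathbf n,\ \pm\<x^*,d\mathbf n\>).
\]
So both maps induce the metric $(|x^*|^2+k^2)|d\mathbf n|^2$. The vectors $\phi_\pm-(x,0)$ have squared length $|x^*|^2+k^2$ and are orthogonal to $(x^*,-k)$. The differentials $d\phi_\pm$ are orthogonal to both $\phi_\pm-(x,0)$ and $(x^*,-k)$. Hence $\phi_\pm$ envelope a common congruence of $2$-spheres centred at $(x,0)$. As these centres are immersed, $\alpha$ is nowhere zero.

Let $\rho$ be the reflection in the hyperplane orthogonal to $\phi_+-\phi_-$. For $v\perp\mathbf n$ we have $\det(v,x^*,\mathbf n)^2+\<x^*,v\>^2=(|x^*|^2-h^2)|v|^2$. Applying this to $v=d\mathbf n(X)$ gives
\[
\<\rho\,d\phi_-(X),d\phi_+(X)\>=\frac{h^2-k^2}{h^2+k^2}\,|d\phi_+(X)|^2 .
\]
Where $h\ne0$, the tensor $O$ is therefore a rotation with $\cot t=|h|/k$, and the pair is a profile of type (III). Its extensions are
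\[
f_\pm=\big(x+\mathbf n\times x^*\pm k\mathbf n,\ \ \pm h\,\delta,\ \ \delta'\big),
\]
where $\delta$ is any immersion into a unit sphere and $\delta'$ is any immersion into a Euclidean space.
\end{example}

\end{document}
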